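\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{mainth}{Theorem}
\renewcommand{\themainth}{\Alph{mainth}}
\newtheorem{maincoro}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\numberwithin{equation}{section}

\newcommand{\runin}[1]{\smallskip\noindent{\bf\boldmath #1 }\nopagebreak[4]}

\begin{document}

\title[Asymptotic functions]{Asymptotic functions of entire functions and of Schr\"oder maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


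\begin{abstract}
We prove that for every $\alpha<1/2$, the Denjoy-Carleman-Ahlfors theorem
holds for asymptotic \emph{functions} of order at most $\alpha$,
as soon as their number exceeds a constant depending only on $\alpha$.
In particular, an entire function of finite lower order has only finitely many
asymptotic functions of order at most $\alpha$.
Fenton's theorem of 1983 covers the orders below $1/4$.
Nothing is assumed about the asymptotic paths, which may cross infinitely often.
The proof combines harmonic measure with an entropy inequality.
We also show that the Schr\"oder maps of a polynomial with connected Julia set
have no non-constant asymptotic function of order less than $1/2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $g$ be a non-constant entire function with maximum modulus $M(r,g)$,
order $\rho$ and lower order $\mu$.
The function theory we need can be found in
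\cite{Hayman89}, \cite{Nevan70}, \cite{Tsuji59}.
An entire function $a$ is an {\itshape asymptotic function} of $g$ if
\begin{gather}
 g(z)-a(z)\to 0\label{eq:asym}
\end{gather}
as $z\to\infty$ along some path.
The constant ones are the finite asymptotic values of $g$,
and the Denjoy-Carleman-Ahlfors theorem says that if $g$ has $n$ of these, then
\begin{gather}
 \liminf_{r\to\infty}\frac{\log M(r,g)}{r^{n/2}}>0.\label{eq:DCA}
\end{gather}
We ask how much of this remains true when the targets $a$ grow.
The natural range is that of orders less than $1/2$.
By Wiman's theorem, two distinct functions in this range
cannot satisfy (\ref{eq:asym}) on the same path.
At order $1/2$, all multiples of $(\sin\sqrt z)/\sqrt z$
are asymptotic to each other on the positive axis.

\begin{notation}
 $D(z,s)$ is the open Euclidean disk with center $z$ and radius $s$,
 and $S(t):=\{|z|=t\}$. For an open set $G$,
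 $\theta_G(t)$ is the angular measure of $G\cap S(t)$.
 For an entire function $b$, put $u_b(r):=\log^+M(r,b)$.
 Constants $C$ may depend on the functions and paths under discussion,
 while $C_\beta$ depends only on the parameter $\beta$.
\end{notation}

By an {\itshape arc} we mean a simple polygonal path from $0$ to $\infty$
having finitely many vertices in each bounded set.
After a small perturbation and the removal of loops,
the path in (\ref{eq:asym}) is an arc, and we always take it to be one.

Let $a_1,\ldots,a_k$ be distinct asymptotic functions of $g$
on arcs $\gamma_1,\ldots,\gamma_k$.
On each simply connected domain $\bC\setminus\gamma_j$,
choose a branch $s_j$ of $\sqrt z$.
The {\itshape channel} between $\gamma_i$ and $\gamma_j$ is
\begin{gather*}
 G_{ij}:=\{z\in\bC\setminus(\gamma_i\cup\gamma_j);\ s_i(z)\neq s_j(z)\},
\end{gather*}
which is a union of components of $\bC\setminus(\gamma_i\cup\gamma_j)$.
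We call the family $\{a_j\}$ {\itshape slow} if the arcs and branches
have been chosen so that
\begin{gather}
 \log^+|g(z)|=o(|z|^{1/2})\quad\text{as }z\to\infty\text{ in }\bigcup_{i\neq j}G_{ij}.
 \label{eq:slow}
\end{gather}

\begin{remarks}
 If $\gamma_i$ and $\gamma_j$ meet only at $0$, then $G_{ij}$ is one of
 the two domains which they bound. But $a_i-a_j$ is small near its zeros,
 so the arcs may cross infinitely often, and they need have no cyclic order.
 This does not happen for asymptotic values.
\end{remarks}

\begin{definition}
 Let $b$ be a non-constant entire function of order less than $\beta$.
 A number $r>0$ is a {\itshape $\beta$-peak} of $b$ if
 $u_b(t)\le(t/r)^\beta u_b(r)$ for every $t\ge r$.
\end{definition}

These are one-sided P\'olya peaks. A channel must open up near each of them.

\begin{theorem}\label{th:channel}
 For every $\beta\in(0,1/2)$, there exist $L>1$ and $\epsilon\in(0,1/2)$
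 with the following property. Let $\{a_1,a_2\}$ be a slow pair of
 asymptotic functions of $g$, both of order less than $\beta$.
 Then $b:=a_1-a_2$ is not constant, and for every large $\beta$-peak $r$ of $b$,
 the channel $G_{12}$ contains a disk $D(z,\epsilon|z|)$ with $r\le|z|\le Lr$.
\end{theorem}

Our starting point is the paper of Drasin and Okuyama \cite{DO},
where the Denjoy-Carleman-Ahlfors theorem is a main tool for locating
the transcendental singularities of Schr\"oder maps.
Whether that theorem extends to asymptotic functions of order less than $1/2$
is Problem 2.3 of Hayman's collection \cite{HL}.
The question goes back to Denjoy. When the paths are rays, he obtained $n\le 2\rho$
for targets of order less than $1/(2+\rho^{-1})$ (see \cite{HMR}).
For arbitrary paths, the bound was proved by Somorjai \cite{Somorjai}
for targets of order less than $1/30$, by Fenton \cite{Fenton}
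for order less than $1/4$, and by Hayman \cite[p.\ 577]{Hayman89}
for order $1/4$, minimal type.
Further sufficient conditions are due to Hinkkanen and Rossi \cite{HR}
and to Hinkkanen, Miles and Rossi \cite{HMR}.
For arbitrary paths and orders between $1/4$ and $1/2$,
we have found no bound in the literature on the number of asymptotic functions.

Our main theorem treats every order below $1/2$.

\begin{mainth}\label{th:main}
 For every $\alpha\in[0,1/2)$, there exists $N(\alpha)$ such that
 every entire function $g$ having $n\ge N(\alpha)$ distinct asymptotic functions
 of order at most $\alpha$ satisfies $($\ref{eq:DCA}$)$.
\end{mainth}

\begin{maincoro}\label{th:finite}
 An entire function of finite lower order $\mu$ has at most
 $\max\{2\mu,N(\alpha)\}$ asymptotic functions of order at most $\alpha<1/2$.
 It has at most countably many asymptotic functions of order less than $1/2$.
\end{maincoro}

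Thus for each $\alpha<1/2$, the classical bound $2\rho$ holds
for all entire functions of sufficiently large order $\rho$.
As $\rho\to\infty$, the admissible order of the targets tends to $1/2$,
as Denjoy found for rays.

The proof of (\ref{eq:DCA}) for asymptotic values rests on Lindel\"of's theorem,
by which a slow family of constants has only one member.
Our substitute is the next result. It involves the growth of $g$ only in the channels.

\begin{mainth}\label{th:lindelof}
 For every $\alpha\in[0,1/2)$, there exist $K=K(\alpha)<\infty$ and
 $\theta=\theta(\alpha)>0$ such that every slow family of asymptotic functions
 of order at most $\alpha$ has at most $K$ members,
 and each of its channels satisfies
 \begin{gather}
  \liminf_{r\to\infty}\frac{1}{\log r}\int_1^r\theta_{G_{ij}}(t)\frac{dt}{t}\ge\theta.
  \label{eq:width}
 \end{gather}
\end{mainth}

The bound on the number of members does not follow from (\ref{eq:width}),
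because channels overlap. Nor is it enough to apply Theorem \ref{th:channel}
at one radius, because different differences $a_i-a_j$
may have their peaks in different places.
Instead we sort the $a_j$ into clusters, at every level of size of their differences,
and follow the entropy of these partitions as the radius increases.

\runin{Schr\"oder maps.}
Let $f$ be a polynomial of degree $d\ge2$, and $z_0$ a repelling periodic point
of period $p$ and multiplier $\lambda$. The Schr\"oder map of $f$ at $z_0$
is the entire function $h$ with $h(0)=z_0$, $h'(0)=1$ and
$f^p(h(z))=h(\lambda z)$. It has order $\rho=(\log d^p)/\log|\lambda|$
(see \cite[\S 2]{DO}). Here the local estimate behind Theorem \ref{th:channel}
gives a complete answer.

\begin{mainth}\label{th:schroder}
 Let $h$ be a Schr\"oder map of a polynomial with connected Julia set,
 and $a$ an entire function of order less than $1/2$.
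 If $h-a$ is bounded on some arc, then $a$ is constant.
\end{mainth}

\begin{maincoro}\label{th:dynamic}
 Such an $h$ has at most $2\rho$ asymptotic functions of order less than $1/2$.
 Each of them is a constant, whose value is an attracting, parabolic or
 Cremer periodic point of the polynomial.
\end{maincoro}

\begin{remarks}
 Theorem \ref{th:main} says nothing when $n<N(\alpha)$,
 and we do not claim that this restriction can be removed.
 The constant is effective, but the proof gives a value which is
 doubly exponential in $1/(1-2\alpha)$, and we do not determine the best one.
 The singularities of meromorphic Schr\"oder maps are not treated here.
\end{remarks}

\section{Potential-theoretic results and entropy}\label{sec:tools}

\runin{Harmonic measure.}
For a continuous function $v\ge0$, put $B(r,v):=\max_{S(r)}v$.
Let $\theta^*(t)$ be the angular measure of $\{v>0\}\cap S(t)$
if $v$ has a zero on $S(t)$, and $\theta^*(t):=\infty$ otherwise.

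\begin{theorem}[Carleman-Tsuji, {\cite[Theorems III.67, III.68]{Tsuji59}}]\label{th:tsuji}
 There is an absolute constant $C_0$ such that if $v\ge0$ is continuous on
 $\{|z|\le R\}$ and subharmonic inside, then for $0<r\le R/4$,
 \begin{gather*}
  B(r,v)\le C_0B(R,v)\exp\left(-\pi\int_{2r}^{R/2}\frac{dt}{t\theta^*(t)}\right).
 \end{gather*}
\end{theorem}

Let $\Gamma$ be a finite union of arcs, and $\omega_z$ the harmonic measure
of $\bC\setminus\Gamma$ at $z$. The set $\Gamma$ meets every circle about $z$
of radius greater than $\dist(z,\Gamma)$.
So Theorem \ref{th:tsuji} gives Beurling's estimate
\begin{gather}
 \omega_z(\{|w-z|\ge s\})\le C_1\sqrt{\dist(z,\Gamma)/s}\quad(s>0),\label{eq:beurling}
\end{gather}
where $C_1$ is absolute. The same bound holds for the harmonic measure of
$\partial D(z,s)$ in $D(z,s)\setminus\Gamma$.
After an inversion, (\ref{eq:beurling}) also shows that for each fixed $R$,
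\begin{gather}
 \omega_z(\{|w|\le R\})\to0\quad\text{as }z\to\infty.\label{eq:inward}
\end{gather}

\begin{lemma}[Phragm\'en-Lindel\"of]\label{th:PL}
 Let $D$ be a component of $\bC\setminus\Gamma$, and $F$ an entire function with
 $\log^+|F(w)|=o(|w|^{1/2})$ in $D$.
 Suppose that $\log|F|\le\psi$ on $\Gamma$, where $\psi$ is continuous,
 bounded below and $O(|w|^\beta)$ for some $\beta<1/2$.
 Then $\log|F(z)|\le\int\psi\,d\omega_z$ for every $z\in D$.
\end{lemma}

\begin{proof}
 Apply the maximum principle in $D\cap D(z,s)$ and let $s\to\infty$.
 The circle $\partial D(z,s)$ contributes at most $o(s^{1/2})\cdot O(s^{-1/2})$,
 and $\psi$ is integrable by (\ref{eq:beurling}).
\end{proof}

\runin{Circles near a peak.}
Near a peak, there are circles on which $|b|$ is large and
every point is almost a local maximum of $\log|b|$.
The first property is a form of the $\cos\pi\rho$ theorem.

\begin{lemma}\label{th:circles}
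 Let $\beta\in(0,1/2)$. There exist $L=L(\beta)$ and, for each $\kappa>0$,
 a number $\eta=\eta(\beta,\kappa)\in(0,1/2)$ with the following property.
 Let $b$ be a non-constant entire function of order less than $\beta$,
 and $r$ a sufficiently large $\beta$-peak of $b$.
 Then for all $t$ in a subset of $[r,Lr]$ of positive measure,
 every $z\in S(t)$ satisfies
 \begin{gather}
  \log|b(z)|\ge\tfrac12u_b(r),\label{eq:large}\\
  \sup_{D(z,\eta t)}\log|b|\le\log|b(z)|+\kappa u_b(r).\label{eq:flat}
 \end{gather}
\end{lemma}

\begin{proof}
 Write $u=u_b$, and let $|E|:=\int_Edt/t$.
 Put $v:=(\log|b|-u(r)/2)^+$, and let $E$ be the set of $t\in[2r,Lr/2]$
 for which $v$ has a zero on $S(t)$. Since $\theta^*\le2\pi$ on $E$,
 Theorem \ref{th:tsuji} yields
 \begin{gather*}
  u(r)/2\le C_0L^\beta u(r)e^{-|E|/2}.
 \end{gather*}
 Hence $|[2r,Lr/2]\setminus E|\ge(1-2\beta)\log L-2\log(4C_0)$,
 and we fix $L$ so that this is at least $2$.
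 For $t\in[2r,Lr/2]\setminus E$, (\ref{eq:large}) holds on $S(t)$.

 Let $t_1,t_2,\ldots$ be the moduli of the zeros of $b$, with multiplicity,
 and $n(s)$ their counting function. As $b$ has genus zero,
 for $z\in S(t)$ and $|w-z|<\eta t$,
 \begin{gather*}
  \log\left|\frac{b(w)}{b(z)}\right|\le
  \Lambda(t):=\sum_l\log\left(1+\frac{\eta t}{|t-t_l|}\right).
 \end{gather*}
 If $r$ is large, Jensen's formula gives
 $n(s)\le2u(es)\le4(s/r)^\beta u(r)$ for $s\ge r$.
 We estimate $\int_r^{Lr}\Lambda(t)\,dt/t$ term by term.
 There are at most $4(2L)^\beta u(r)$ zeros with $t_l\le2Lr$.
 By $\log(1+y)\le\sqrt y$, each of them contributes at most
 \begin{gather*}
  \sqrt{\eta/r}\int_r^{Lr}|t-t_l|^{-1/2}dt\le4\sqrt{L\eta}.
 \end{gather*}
 A zero with $t_l>2Lr$ contributes at most $2\eta Lr/t_l$, and
 \begin{gather*}
  \sum_{t_l>2Lr}\frac{r}{t_l}\le r\int_r^\infty\frac{n(s)}{s^2}ds\le8u(r).
 \end{gather*}
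 Therefore $\int_r^{Lr}\Lambda(t)\,dt/t\le C_\beta\sqrt\eta\,u(r)$.
 Choose $\eta$ with $C_\beta\sqrt\eta\le\kappa$. Then
 $|\{t\in[r,Lr];\Lambda(t)>\kappa u(r)\}|\le1$, and the lemma follows.
\end{proof}

\runin{Entropy.}
For a partition $\cP$ of a set with $k$ elements, put
\begin{gather*}
 H(\cP):=-\sum_{A\in\cP}\frac{\#A}{k}\log\frac{\#A}{k},\qquad
 H(\cZ|\cP):=H(\cZ\vee\cP)-H(\cP),
\end{gather*}
where $\cZ\vee\cP$ is the common refinement of two partitions.
We use only the standard facts (\cite[Chapter 2]{CT})
that $0\le H(\cP)\le\log\#\cP$, and that if $\cP'$ refines $\cP$, then
\begin{gather}
 H(\cP')\ge H(\cP),\qquad 0\le H(\cZ|\cP')\le H(\cZ|\cP).\label{eq:entropy}
\end{gather}

\section{Proof of Theorem \ref{th:channel}}\label{sec:channel}

As in the classical proof of Lindel\"of's theorem, we work with
\begin{gather*}
 F:=(g-a_1)(g-a_2).
\end{gather*}
Put $\Gamma:=\gamma_1\cup\gamma_2$ and $G:=G_{12}$,
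and fix $c$ such that $|g-a_j|\le c$ on $\gamma_j$ for $j=1,2$.
Then $|F|\le c(|b|+c)$ on $\Gamma$, so that
\begin{gather}
 \log|F|\le\log^+|b|+C\quad\text{on }\Gamma.\label{eq:boundary}
\end{gather}
By (\ref{eq:slow}), Lemma \ref{th:PL} applies to $F$ in each component of $G$.

\runin{A point where $F$ is large.}
Suppose that $S(t)$ passes through no vertex of the two arcs and is tangent to
none of their edges. This excludes only countably many $t$. Suppose also that
\begin{gather}
 |g-a_j|<|b|/2\quad\text{on }\gamma_j\cap S(t)\quad(j=1,2).\label{eq:apart}
\end{gather}
We claim that there exists $z\in G\cap S(t)$ with
\begin{gather}
 |F(z)|\ge|b(z)|^2/4.\label{eq:median}
\end{gather}

By (\ref{eq:apart}), the arcs have no common point on $S(t)$.
The ratio $s_1/s_2$ changes sign at each point of $\Gamma\cap S(t)$,
so each such point is an endpoint of exactly one component of $G\cap S(t)$.
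Since $\gamma_1$ crosses $S(t)$ an odd number of times,
some component has one endpoint on $\gamma_1$ and the other on $\gamma_2$.
Again by (\ref{eq:apart}), $|g-a_1|-|g-a_2|$ is negative at the first endpoint
and positive at the second. At a point $z$ in between,
$|g(z)-a_1(z)|=|g(z)-a_2(z)|$, and this common value is at least $|b(z)|/2$.
This proves the claim.

\runin{Constant $b$.}
If $b$ were a (non-zero) constant, then (\ref{eq:apart}) would hold for all large $t$,
and $F(w)\to0$ as $w\to\infty$ in $\Gamma$.
Apply Lemma \ref{th:PL} with $\psi=\max\{\log|F|,-A\}$ for a large constant $A$.
With (\ref{eq:inward}), it shows that $F(z)\to0$ as $z\to\infty$ in $G$.
This contradicts (\ref{eq:median}).

\runin{Non-constant $b$.}
Write $u=u_b$, and take $L$ and $\eta$ from Lemma \ref{th:circles} with $\kappa=1/8$.
Let $r$ be a large $\beta$-peak. Choose $t\in[r,Lr]$ as in that lemma,
outside the countable set excluded above.
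Since $u(r)$ is large, (\ref{eq:large}) implies (\ref{eq:apart}),
and we obtain $z\in G\cap S(t)$ satisfying (\ref{eq:median}).
Put $\delta:=\dist(z,\Gamma)$, so that $D(z,\delta)\subset G$.

If $2^l\eta t\le|w-z|<2^{l+1}\eta t$ with $l\ge0$, then $|w|\le2^{l+1}Lr$,
and so $\log^+|b(w)|\le(2^{l+1}L)^\beta u(r)$.
Hence by (\ref{eq:beurling}) and $\beta<1/2$,
\begin{align*}
 \int_{|w-z|\ge\eta t}\log^+|b|\,d\omega_z
 &\le C_1u(r)\sum_{l\ge0}(2^{l+1}L)^\beta\sqrt{\frac{\delta}{2^l\eta t}}\\
 &\le C_\beta u(r)\sqrt{\delta/t}.
\end{align*}
On $D(z,\eta t)$ we use (\ref{eq:flat}).
Now (\ref{eq:median}), (\ref{eq:boundary}) and Lemma \ref{th:PL} give
\begin{gather*}
 2\log|b(z)|\le C+\log|b(z)|+\tfrac18u(r)+C_\beta u(r)\sqrt{\delta/t}.
\end{gather*}
By (\ref{eq:large}), $C_\beta\sqrt{\delta/t}\ge1/4$ once $r$ is large.
Thus $\delta\ge\epsilon t$, where $\epsilon\in(0,1/2)$ depends only on $\beta$.\qed

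\section{Proof of Theorem \ref{th:main}}\label{sec:main}

We assume Theorem \ref{th:lindelof}, which is proved in \S\ref{sec:lindelof}, and put
\begin{gather*}
 N(\alpha):=\max\{2,\,2\pi K^2/\theta\}.
\end{gather*}
Let $a_1,\ldots,a_n$ be distinct asymptotic functions of $g$ of order at most $\alpha$,
on arcs $\gamma_1,\ldots,\gamma_n$, where $n\ge N(\alpha)$.
Put $\Gamma:=\bigcup_j\gamma_j$, and fix $\beta\in(\alpha,1/2)$.

\runin{Tracts.}
On $\Gamma$ we have $\log^+|g(w)|\le C(1+|w|)^\beta$.
By (\ref{eq:beurling}) and $\dist(z,\Gamma)\le|z|$, the function
$U(z):=\int\log^+|g|\,d\omega_z$ is harmonic in $\bC\setminus\Gamma$,
has the continuous boundary values $\log^+|g|$, and satisfies
\begin{gather}
 0\le U(z)\le C(1+|z|)^\beta.\label{eq:majorant}
\end{gather}
Call a component of $\bC\setminus\Gamma$ a {\itshape tract}
if $\log^+|g|>U$ somewhere in it. Then
\begin{gather}
 \log^+|g(z)|\le C(1+|z|)^\beta\quad\text{outside the tracts}.\label{eq:outside}
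\end{gather}
There is at least one tract. Otherwise each $g-a_j$ would have order at most $\beta$,
and would be bounded by Lemma \ref{th:PL} (for the single arc $\gamma_j$).
It would then vanish identically, which is impossible since $n\ge2$.

Let $D_1,\ldots,D_m$ be distinct tracts. Define $v_\nu:=(\log^+|g|-U)^+$ in $D_\nu$
and $v_\nu:=0$ elsewhere. These are non-constant continuous subharmonic functions
in $\bC$, which vanish on $\Gamma$ and do not exceed $\log^+|g|$.
For a suitable $r_0$ and all $r>r_0$, Theorem \ref{th:tsuji} gives
\begin{gather*}
 \log\log M(2r,g)\ge\pi\int_{r_0}^r\frac{dt}{t\theta_{D_\nu}(t)}-C
 \quad(\nu=1,\ldots,m).
\end{gather*}
Put $\ell:=\log(r/r_0)$ and $A(r):=\int_{r_0}^r\sum_\nu\theta_{D_\nu}(t)\,dt/t$.
Averaging over $\nu$ and using the Cauchy-Schwarz inequality, we get
\begin{gather}
 \log\log M(2r,g)\ge\frac{\pi m\ell^2}{A(r)}-C.\label{eq:growth}
\end{gather}
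Always $A(r)\le2\pi\ell$, so (\ref{eq:DCA}) follows if there are at least $n$ tracts.
From now on, $D_1,\ldots,D_m$ are all the tracts, and $1\le m<n$.

\runin{Groups.}
Each $v_\nu$ is unbounded in every component of $\{v_\nu>l\}$, $l\ge0$.
By following nested components, we find a simple polygonal path
$\delta_\nu\subset D_\nu$ tending to $\infty$.
Take $R$ so large that all $\delta_\nu$ start in $D(0,R)$,
and keep only the parts after their last visits to $S(R)$.
These divide $\{|z|>R\}$ into $m$ sectors.
Each $\gamma_j$ is disjoint from the tracts, so it eventually stays in one sector.
We say that the indices belonging to one sector form a {\itshape group}.
Choose the branches $s_j$ so that they all agree on $D_1$.

Let $i\neq j$ belong to the sector $\Sigma$, and put $X:=\{|z|\ge R\}\setminus\Sigma$.
Apart from an arc of $S(R)$, the set $X$ is a closed topological half-strip,
or just $\delta_1$ if $m=1$. It meets $\gamma_i\cup\gamma_j$ in a compact set.
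Hence all distant points of $X$ lie in one component of
$X\setminus(\gamma_i\cup\gamma_j)$.
This component contains the end of $\delta_1$, so $s_i=s_j$ on it.
It also contains the end of every $\delta_\nu$, so $s_i=s_j$ on every tract. Thus
\begin{gather}
 G_{ij}\text{ meets no tract, and }G_{ij}\setminus\Sigma\text{ is bounded}.
 \label{eq:confined}
\end{gather}

By (\ref{eq:outside}) and (\ref{eq:confined}), every group is a slow family,
and so has at most $K$ members by Theorem \ref{th:lindelof}.
Let $q$ be the number of groups with at least two members.
There are at most $m$ groups, and $m<n$, so that
\begin{gather}
 q\ge1,\qquad n\le mK,\qquad n\le m+q(K-1).\label{eq:count}
\end{gather}

Select one channel from each of these $q$ groups.
By (\ref{eq:confined}), outside a large disk
these channels are disjoint from each other and from the tracts.
So (\ref{eq:width}) gives $A(r)\le(2\pi-q\theta+o(1))\ell$,
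and then (\ref{eq:growth}) gives
\begin{gather*}
 2\mu\ge m\left(1+\frac{q\theta}{2\pi}\right).
\end{gather*}
Since $m\ge n/K\ge2\pi K/\theta$, the right-hand side is at least $m+qK$,
which exceeds $n$ by (\ref{eq:count}).
Hence $\mu>n/2$, and (\ref{eq:DCA}) holds.\qed

\section{Proof of Theorem \ref{th:lindelof}}\label{sec:lindelof}

Let $\{a_1,\ldots,a_k\}$, $k\ge2$, be a slow family of order at most $\alpha$.
Put $\beta:=(\alpha+1/2)/2$, and take $L$ and $\epsilon$ from Theorem \ref{th:channel}.
By that theorem, none of the differences $a_i-a_j$ $(i\neq j)$ is constant.
Write $u_{ij}:=u_{a_i-a_j}$, and for large integers $x$, define
\begin{gather}
 \sigma_{ij}(x):=\min_{y\ge x}\{\beta y-\log u_{ij}(e^y)\},\label{eq:slack}
\end{gather}
where $y$ is real. The larger $\sigma_{ij}$ is, the closer $a_i$ is to $a_j$.
Since the differences have order at most $\alpha$, the minimum exists, and
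\begin{gather}
 \liminf_{x\to\infty}\sigma_{ij}(x)/x\ge\beta-\alpha.\label{eq:drift}
\end{gather}

If $y$ attains the minimum in (\ref{eq:slack}), then $e^y$ is a $\beta$-peak
of $a_i-a_j$. If $y\ge x+1$, then $\sigma_{ij}(x+1)=\sigma_{ij}(x)$.
If $y<x+1$, then since $u_{ij}$ increases,
$\sigma_{ij}(x+1)\le\beta(x+1)-\log u_{ij}(e^y)\le\sigma_{ij}(x)+\beta$.
So in all cases,
\begin{gather}
 0\le\sigma_{ij}(x+1)-\sigma_{ij}(x)\le\beta.\label{eq:step}
\end{gather}
Moreover, Theorem \ref{th:channel} shows that for all large $x$,
\begin{gather}
 \begin{gathered}
 \text{if }\sigma_{ij}(x+1)\neq\sigma_{ij}(x),\text{ then }G_{ij}\text{ contains a disk}\\
 D(z,\epsilon|z|)\text{ with }e^x\le|z|\le Le^{x+1}.
 \end{gathered}\label{eq:open}
\end{gather}

\runin{The width of a channel.}
By (\ref{eq:drift}) and (\ref{eq:step}), the hypothesis of (\ref{eq:open})
holds for at least $(1-\alpha/\beta-o(1))X$ of the integers $x\le X$.
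The corresponding disk has area at least $\epsilon^2$ in the metric $|dz|/|z|$,
and lies in the annulus $\{e^{x-1}\le|z|\le Le^{x+2}\}$.
A point belongs to at most $\log L+4$ of these annuli.
This proves (\ref{eq:width}) with
\begin{gather*}
 \theta:=\frac{(1-\alpha/\beta)\epsilon^2}{\log L+4}.
\end{gather*}

\runin{The number of members.}
For each $x$, choose a finite set $W_x$, disjoint from all the arcs,
which meets every disk $D(z,\epsilon|z|)$ with $e^x\le|z|\le Le^{x+1}$.
We can do this with $\#W_x\le p$, where $p$ depends only on $L$ and $\epsilon$.
Partition $\{1,\ldots,k\}$ according to the restriction of $s_j$ to $W_x$.
This partition $\cZ_x$ has at most $2^p$ blocks.
If $i\neq j$ lie in the same block, then $G_{ij}\cap W_x=\emptyset$,
and so $\sigma_{ij}(x+1)=\sigma_{ij}(x)$ by (\ref{eq:open}), provided $x$ is large.

Next, for any chain $i=i_0,i_1,\ldots,i_l=j$ of distinct indices,
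the triangle inequality gives $u_{ij}\le\max_\nu u_{i_{\nu-1}i_\nu}+\log k$.
Since all $u_{ij}(r)$ increase to $\infty$,
there is a sequence $\tau_x\searrow0$ such that for all chains,
\begin{gather}
 \sigma_{ij}(x)\ge\min_{1\le\nu\le l}\sigma_{i_{\nu-1}i_\nu}(x)-\tau_x.\label{eq:ultra}
\end{gather}

The following lemma now yields $k\le K:=2^{p\beta/(\beta-\alpha)}$,
which completes the proof of the theorem.

\begin{lemma}\label{th:entropy}
 Let $0\le\alpha<\beta$, and let real numbers $\sigma_{ij}(x)=\sigma_{ji}(x)$
 be given for distinct $i,j\in\{1,\ldots,k\}$ and all large integers $x$.
 Suppose that they satisfy $($\ref{eq:drift}$)$, $($\ref{eq:step}$)$ and
 $($\ref{eq:ultra}$)$ with $\tau_x\searrow0$.
 Suppose also that for every large $x$, there is a partition $\cZ_x$
 of $\{1,\ldots,k\}$ into at most $Q$ blocks such that
 $\sigma_{ij}(x+1)=\sigma_{ij}(x)$ whenever $i$ and $j$ share a block.
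 Then $k\le Q^{\beta/(\beta-\alpha)}$.
\end{lemma}

\begin{proof}
 For $s\in\bR$, let $\cP_x(s)$ be the partition of $\{1,\ldots,k\}$
 into the components of the graph whose edges are the pairs with $\sigma_{ij}(x)>s$.
 It becomes finer as $s$ increases. It has one block for $s<\min\sigma_{ij}(x)$,
 and $k$ blocks for $s\ge\max\sigma_{ij}(x)$. Put
 \begin{gather*}
  \Phi(x):=\int_0^\infty\bigl(\log k-H(\cP_x(s))\bigr)\,ds.
 \end{gather*}
 Then $\Phi(x)\ge(\log k)\min\sigma_{ij}(x)$, and so by (\ref{eq:drift}),
 \begin{gather}
  \liminf_{x\to\infty}\Phi(x)/x\ge(\beta-\alpha)\log k.\label{eq:lower}
 \end{gather}

 Fix $x$ so large that all $\sigma_{ij}(x)$ are positive and $\tau:=\tau_x\le\beta$.
 Write $\cP=\cP_x$, $\cP'=\cP_{x+1}$ and $\cZ=\cZ_x$. For every $s$,
 \begin{enumerate}
  \item $\cZ\vee\cP'(s)$ refines $\cZ\vee\cP(s-\tau)$;\label{item:same}
  \item $\cP'(s)$ refines $\cP(s-\beta)$.\label{item:all}
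 \end{enumerate}
 For (\ref{item:same}), let $i\neq j$ share a block of $\cP'(s)$ and a block of $\cZ$.
 Then (\ref{eq:ultra}) gives $\sigma_{ij}(x+1)>s-\tau$,
 and $\sigma_{ij}(x)=\sigma_{ij}(x+1)$, so they share a block of $\cP(s-\tau)$.
 For (\ref{item:all}), note that by (\ref{eq:step}),
 $\sigma_{ij}(x+1)>s$ implies $\sigma_{ij}(x)>s-\beta$.

 Put $\varphi(s):=H(\cZ|\cP(s))$. This function equals $H(\cZ)$ near $-\infty$
 and $0$ near $+\infty$. Using (\ref{eq:entropy}) with (\ref{item:same})
 and then with (\ref{item:all}), we have
 \begin{align*}
  H(\cP(s-\tau))+\varphi(s-\tau)&=H(\cZ\vee\cP(s-\tau))\\
  &\le H(\cZ\vee\cP'(s))\le H(\cP'(s))+\varphi(s-\beta).
 \end{align*}
 Consequently,
 \begin{align*}
  \Phi(x+1)-\Phi(x)&=\int_{\bR}\bigl(H(\cP(s))-H(\cP'(s))\bigr)\,ds\\
  &\le\int_{\bR}\bigl(H(\cP(s))-H(\cP(s-\tau))\bigr)\,ds\\
  &\qquad+\int_{\bR}\bigl(\varphi(s-\beta)-\varphi(s-\tau)\bigr)\,ds\\
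  &=\tau\log k+(\beta-\tau)H(\cZ)\le\tau_x\log k+\beta\log Q.
 \end{align*}
 Since $\tau_x\to0$, it follows that $\limsup_{x\to\infty}\Phi(x)/x\le\beta\log Q$.
 Comparison with (\ref{eq:lower}) proves the lemma.
\end{proof}

\section{Proofs of Theorem \ref{th:schroder} and Corollaries \ref{th:finite} and \ref{th:dynamic}}

\begin{proof}[Proof of Theorem $\ref{th:schroder}$]
 We may assume that $z_0$ is fixed by the polynomial $f$, so that $|\lambda|^\rho=d$.
 By \cite[Theorem A and \S 2]{DO}, the critical values of $h$ lie on
 critical orbits of $f$, and its finite asymptotic values are periodic points of $f$.
 Hence all of them lie in the filled Julia set.
 Fix $R>1$ such that this set is contained in $D(0,R)$.
 Then a branch of $\log h$ maps each component $T$ of $\{|h|>R\}$
 conformally onto the half-plane $\{\re\zeta>\log R\}$ (cf.\ \cite[\S 2]{EL}).
 In particular, $h$ is bounded on the unbounded curve $\partial T$,
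 so $\rho\ge1/2$ by Wiman's theorem.

 By Theorem \ref{th:tsuji}, there is an absolute constant $\sigma\in(0,1/8)$
 with the following property. If $v$ is continuous on $\overline{D(\zeta_0,B/2)}$
 and subharmonic inside, $0\le v\le2B$, and $v=0$ on a path from $\zeta_0$
 to the boundary, then
 \begin{gather}
  v(\zeta_0+\sigma B)\le B/2.\label{eq:milloux}
 \end{gather}

 Suppose that $a$ is non-constant, of order less than $\beta<1/2$,
 and that $|h-a|\le c$ on an arc $\gamma$, where $c\ge1$.
 As in (\ref{eq:slack}), $a$ has arbitrarily large $\beta$-peaks $r$.
 For each of them, choose $t$ by Lemma \ref{th:circles} with $\kappa=\sigma/4$,
 and choose $z\in\gamma\cap S(t)$. Put $B:=\log|h(z)|$.
 As $r\to\infty$, we have $B=\log|a(z)|+o(1)$.
 So (\ref{eq:large}) and (\ref{eq:flat}) show that $B\to\infty$ and that for large $r$,
 \begin{gather}
  \log|a|\le(1+3\sigma/4)B\quad\text{on }D(z,\eta t).\label{eq:upper}
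 \end{gather}
 Also $B=o(t^\rho)$, because $\beta<\rho$.
 Let $T$ be the component of $\{|h|>R\}$ containing $z$.

 We claim that $\dist(z,\partial T)=o(t)$.
 Let $\mathcal G$ be the Green function of the basin of $\infty$, extended by $0$,
 and put $V:=\mathcal G\circ h$.
 Then $V(\lambda w)=dV(w)$, $V$ is positive and harmonic in $T$, and $V(z)=B+O(1)$.
 If the claim were false, there would be $\delta>0$ with $D(z,2\delta t)\subset T$
 along a sequence of peaks. By Harnack's inequality, $0<V\le3V(z)=o(t^\rho)$
 on $D(z,\delta t)$. Divide by the power of $\lambda$ which moves $z$ into
 $\{1\le|w|<|\lambda|\}$. We obtain disks of radius at least $\delta$
 with bounded centers, on which $V$ is positive and $\sup V\to0$.
 This is impossible, since infinitely many of these disks have a common point.

 Let $\phi$ be the inverse of $\log h:T\to\{\re\zeta>\log R\}$,
 and put $\zeta_0:=\log h(z)$ and $\Delta:=D(\zeta_0,B/2)$.
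 For large $r$, $\phi$ is univalent on $D(\zeta_0,3B/4)$.
 Koebe's theorems and the claim then give $\phi(\overline\Delta)\subset D(z,\eta t)$.
 By (\ref{eq:upper}), the function $v:=\log^+(|h\circ\phi-a\circ\phi|/c)$
 is at most $2B$ on $\overline\Delta$.
 It vanishes on a path from $\zeta_0$ to $\partial\Delta$,
 since $\gamma$ passes through $z$ and leaves $\phi(\Delta)$.
 Put $w:=\phi(\zeta_0+\sigma B)$. Then $|h(w)|=e^{(1+\sigma)B}$,
 while $|h(w)-a(w)|\le ce^{B/2}$ by (\ref{eq:milloux}).
 Hence $\log|a(w)|\ge(1+\sigma)B-1$ for large $r$, which contradicts (\ref{eq:upper}).
\end{proof}

\begin{proof}[Proof of Corollary $\ref{th:finite}$]
 If there are $n\ge N(\alpha)$ distinct asymptotic functions of order at most $\alpha$,
 then $n\le2\mu$ by Theorem \ref{th:main}.
 For the second assertion, let $\alpha$ run through a sequence increasing to $1/2$.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{th:dynamic}$]
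 By Theorem \ref{th:schroder}, these asymptotic functions are
 finite asymptotic values of $h$. There are at most $2\rho$ of them by (\ref{eq:DCA}).
 Drasin and Okuyama \cite[Theorem A and \S 2]{DO} proved that every asymptotic value
 of a Schr\"oder map of a polynomial is an attracting, parabolic or Cremer periodic point.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CT}
T. M. Cover and J. A. Thomas,
{\itshape Elements of Information Theory}, 2nd ed., Wiley, 2006.

\bibitem{DO}
D. Drasin and Y. Okuyama,
Singularities of Schr\"oder maps and unhyperbolicity of rational functions,
{\itshape Comput. Methods Funct. Theory} {\bf 8} (2008); arXiv:0704.3309.

\bibitem{EL}
A. E. Eremenko and M. Yu. Lyubich,
Dynamical properties of some classes of entire functions,
{\itshape Ann. Inst. Fourier} {\bf 42} (1992), 989--1020.

\bibitem{Fenton}
P. C. Fenton,
Entire functions having asymptotic functions,
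{\itshape Bull. Austral. Math. Soc.} {\bf 27} (1983), 321--328.

\bibitem{Hayman89}
W. K. Hayman,
{\itshape Subharmonic Functions}, Vol.\ 2, Academic Press, 1989.

\bibitem{HL}
W. K. Hayman and E. F. Lingham,
{\itshape Research Problems in Function Theory}, Springer, 2019; arXiv:1809.07200.

\bibitem{HMR}
A. Hinkkanen, J. Miles and J. Rossi,
Asymptotic functions of entire functions,
{\itshape Comput. Methods Funct. Theory} {\bf 21} (2021); arXiv:2102.11332.

\bibitem{HR}
A. Hinkkanen and J. Rossi,
Entire functions with asymptotic functions,
{\itshape Math. Scand.} {\bf 77} (1995), 153--160.

\bibitem{Nevan70}
R. Nevanlinna,
{\itshape Analytic Functions}, Springer, 1970.

\bibitem{Somorjai}
G. Somorjai,
On asymptotic functions,
{\itshape J. London Math. Soc.} (2) {\bf 21} (1980), 297--303.

\bibitem{Tsuji59}
M. Tsuji,
{\itshape Potential Theory in Modern Function Theory}, Maruzen, 1959.

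\end{thebibliography}

\end{document}
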